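\documentclass[12pt,a4paper]{article}
\usepackage{theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
{\theorembodyfont{\upshape}\newtheorem{example}[lemma]{Example}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\norm}{\Vert}
\newcommand{\Proof}{\underbar{Proof}{\hskip 0.1in}}
\title{Periodicity of Nonexpansive Maps\\ on Subsets of $l^p_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
If $f$ is a nonexpansive map of an arbitrary closed subset of
$l^p_n$ into itself, then every bounded orbit of $f$ converges to
a periodic orbit, unless $p$ is an even integer and $n>p/2$. The
period has a bound depending only on $p$ and $n$, and the
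conclusion fails in each of the excluded cases.
\end{abstract}

\section{Introduction}

Let $D$ be a closed subset of a finite-dimensional real normed
space $X$, and let $f:D\to D$ be nonexpansive, so that
\[
\norm f(x)-f(y)\norm\leq\norm x-y\norm
\]
for all $x,y\in D$. The orbit of $x$ converges to a periodic orbit
if $\lim_{k\to\infty}f^{kq}(x)$ exists for some integer $q\geq 1$.
We say that $X$ has the \emph{periodicity property} if this
happens for every $D$, every $f$ and every bounded orbit. We write
$l^p_n$ for $\R^n$ with the $p$-norm, and call a two-dimensional
subspace a Euclidean plane if its norm comes from an inner
product.

Akcoglu and Krengel \cite{AK} proved in 1987 that $l^1_n$ has the
periodicity property, and Weller \cite{We} did the same for every
polyhedral norm. In these spaces $q$ may be chosen to depend only
on $X$; see \cite{Nu,Si2}, and \cite[Chapter 4]{LN} for an account
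of this nonlinear Perron-Frobenius theory. For $1<p<\infty$ the
known results concern special domains. Sine \cite{Si1} obtained
periodicity when $p\not=2$ and $D$ is the whole of $l^p_n$.
Lemmens and van Gaans \cite{LG} extended this to maps defined on
the whole of a strictly convex space which has no $1$-complemented
Euclidean plane. They use a theorem of Edelstein \cite{Ed} to
reduce the problem to the linear case, solved by Lyubich
\cite{Ly}. That reduction needs a convex domain, because an
isometry of a general subset need not be the restriction of an
affine map. Whether the Akcoglu-Krengel theorem itself holds for
$1<p<\infty$ appears to have remained open.

We settle this question for every $p$ and $n$.
Theorem~\ref{main} states that $l^p_n$ has the periodicity
property, with $q$ depending only on $p$ and $n$, except precisely
when $p$ is an even integer and $n>p/2$. The proof rests on
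Theorems~\ref{monotone}~and~\ref{poly}, which treat non-even and
even exponents by different methods. It gives no numerical value
for $q$. The exceptional spaces are those which contain a
Euclidean plane, but Example~\ref{six} shows that this criterion
is false for general norms.

The problem is really one about sets. We call a compact set
$K\subseteq X$ \emph{homogeneous} if it carries an abelian group
law $\oplus$, whose identity is the origin of $X$, such that
\begin{equation}
\norm (x\oplus z)-(y\oplus z)\norm=\norm x-y\norm\label{inv}
\end{equation}
for all $x,y,z\in K$. Differences and multiples in the group are
denoted by $x\ominus y$ and $[k]x$. It follows from (\ref{inv})
that $\norm x\ominus y\norm=\norm x-y\norm$, that inversion is an
isometry, and that
\begin{equation}
\norm (x\oplus y)-(x'\oplus y')\norm\leq \norm x-x'\norm+\norm
y-y'\norm.\label{lip}
\end{equation}
Thus $K$ is a compact topological group. Our first lemma is
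standard; compare \cite{DS}.

\begin{lemma}\label{omega}
If the orbit of $x$ is bounded, then its set $\omega$ of limit
points is a translate of a homogeneous set. If $\omega$ has
$q<\infty$ elements then $f^{kq}(x)$ converges as $k\to\infty$.
\end{lemma}

\Proof The set $\omega$ is compact and $f(\omega)=\omega$. A
nonexpansive map of a compact metric space onto itself is an
isometry, so $f$ generates a compact abelian group $G$ of
isometries of $\omega$. Given $y,z\in\omega$ and $\varepsilon>0$,
choose $k<m$ with $\norm f^k(x)-y\norm<\varepsilon$ and $\norm
f^m(x)-z\norm<\varepsilon$. Then $\norm
f^{m-k}(y)-z\norm<2\varepsilon$. Hence $G$ is transitive, and
being abelian it is simply transitive. We fix $y\in\omega$ and
transfer the group law to $\omega-y$ by the bijection $g\mapsto
g(y)-y$.

If $\omega$ has $q$ elements then each $y\in\omega$ is fixed by
$f^q$, so $\norm f^{kq}(x)-y\norm$ is non-increasing in $k$. It
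must tend to $0$ for one of these $y$.

\section{Smooth Norms}

Throughout this section the norm of $X$ is continuously
differentiable away from $0$, as it is in $l^p_n$ when
$1<p<\infty$. Its derivative at $a\not=0$ is a functional $J(a)$
of norm $1$, which depends only on the direction of $a$ and
satisfies $J(a)a=\norm a\norm$. If $h$ lies in a homogeneous set
we put
\[
r(h)=\sup\{\norm\,[k]h\norm:k\in\Z\}.
\]
The next lemma is a version of the familiar argument that a Lie
group has no small subgroups.

\begin{lemma}\label{small}
There exists $\delta>0$, depending only on $X$, with the following
property. If $a$ and $h$ are non-zero elements of a homogeneous
set and
\[
\left\Vert \frac{a}{\norm a\norm}-\frac{h}{\norm
h\norm}\right\Vert\leq\frac{1}{2}
\]
then $r(h)\geq\delta\norm a\norm$.
\end{lemma}

\Proof By uniform continuity there exists $0<\delta<1/4$ such that
$\norm J(u)-J(a)\norm\leq 1/4$ whenever $a\not=0$ and $\norm
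u-a\norm\leq 2\delta\norm a\norm$. Our hypothesis gives $J(a)h\geq
\norm h\norm/2$, so $J(u)h\geq\norm h\norm/4$ for all such $u$.

Suppose that $r(h)<\delta\norm a\norm$ and put $a_k=a\ominus[k]h$.
Since $\norm a_k-a\norm=\norm\,[k]h\norm$, the line segment from
$a_k$ to $a_k-h$ lies within $2\delta\norm a\norm$ of $a$.
Therefore
\[
\norm a_{k+1}\norm=\norm a_k-h\norm\leq\norm a_k\norm-\norm
h\norm/4
\]
for all $k\geq 0$, which is impossible.

\begin{proposition}\label{connected}
If there is no finite bound on the cardinalities of the
homogeneous sets in $X$, then $X$ contains a connected homogeneous
set with more than one point.
\end{proposition}

\Proof Suppose first that there is a constant $C$ such that
$r(h)\leq C\norm h\norm$ for every element of every homogeneous
set. Partition the unit sphere into finitely many pieces of
diameter at most $1/2$. Given distinct points $x_1,\ldots,x_N$ of
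a homogeneous set, colour each pair $j<k$ by the piece which
contains the direction of $x_j\ominus x_k$. By Lemma~\ref{small}
the distances belonging to two pairs of the same colour have ratio
at most $C/\delta$. Comparing volumes, a subset all of whose pairs
have one colour has at most $(1+2C/\delta)^{\dim X}$ elements.
Ramsey's theorem now bounds $N$, contrary to hypothesis.

There are therefore homogeneous sets $K_j$ and non-zero $h_j\in
K_j$ with $r(h_j)/\norm h_j\norm\to\infty$. We replace $K_j$ by
the closed subgroup generated by $h_j$, and rescale so that
$r(h_j)=1$. After passing to a subsequence, the sets $K_j$ and the
graphs
\[
\{(x,y,x\oplus y):x,y\in K_j\}
\]
converge in the Hausdorff metric. Let $K$ be the limit of $K_j$.
By (\ref{lip}) the limit of the graphs is the graph of a map
$K\times K\to K$. The abelian group axioms and (\ref{inv}) pass to
the limit, so $K$ is homogeneous. It contains $0$ and a point of
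norm $1$. Any two points of $K_j$ are joined by a finite chain in
$K_j$ with steps of length at most $\norm h_j\norm$. Since $\norm
h_j\norm\to 0$, the compact set $K$ is connected.

\medskip
Following von Neumann and Schoenberg \cite{NS}, we call a
continuous map $\gamma:\R\to X$ a \emph{screw line} if
$\norm\gamma(s)-\gamma(t)\norm$ depends only on $s-t$.

\begin{theorem}\label{screw}
The following conditions are equivalent for a smooth space $X$.
\begin{enumerate}
\item[(a)] There exists $q\geq 1$ such that $f^{kq}(x)$ converges
for every nonexpansive map $f$ of a closed subset of $X$ into
itself and every $x$ whose orbit is bounded.
\item[(b)] $X$ has the periodicity property.
\item[(c)] Every bounded screw line in $X$ is constant.
\end{enumerate}
\end{theorem}

\Proof Clearly (a) implies (b). Assume (b) and let $\gamma$ be a
bounded screw line. For each $\tau\in\R$ the map
$\gamma(t)\mapsto\gamma(t+\tau)$ is a well defined isometry, and
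it extends to the closure of $\gamma(\R)$. Hence $\gamma(kq\tau)$
converges for some $q\geq 1$, and this forces
$\gamma(q\tau)=\gamma(0)$. The closed subgroup
$\{t:\gamma(t)=\gamma(0)\}$ of $\R$ thus contains non-zero integer
multiples of both $1$ and $\sqrt{2}$. It therefore equals $\R$,
which proves (c).

If (a) fails then Lemma~\ref{omega} and
Proposition~\ref{connected} provide a connected homogeneous set
$K\not=\{0\}$. Its dual group is non-zero and torsion-free, and so
has a non-zero homomorphism into $\R$. By duality there is a
non-constant continuous homomorphism $\gamma:\R\to K$. This is a
bounded screw line by (\ref{inv}), so (c) fails.

\section{Non-even Exponents}

Here $p>1$ is a real number which is not an even integer. We will
compare two behaviours of the kernel $|u-v|^p$. Away from the
diagonal it is approximated exponentially well by kernels of
finite rank, while across the diagonal it is not. The following
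lemma expresses the second fact. It combines the classical
conditional definiteness of the kernel, for which see \cite{Mi},
with an inequality of Ingham's type \cite{In}. Bounds of this kind
are well known in interpolation theory \cite{NW}.

\begin{lemma}\label{energy}
There is a real constant $\kappa$, depending only on $p$, with the
following property. Let $c_a,u_a\in\R$ for $1\leq a\leq N$, and
suppose that $\sum_a c_au_a^k=0$ for all integers $0\leq k\leq
p/2$. Then
\[
E:=\kappa\sum_{a,b}c_ac_b|u_a-u_b|^p\geq 0.
\]
If also $|u_a-u_b|\geq d>0$ for all $a\not=b$, then $E\geq
\frac{1}{4}(d/6)^p\sum_a c_a^2$.
\end{lemma}

\Proof Let $m$ be the integer with $2m<p<2m+2$, and let $Q$ be the
Taylor polynomial of degree $2m$ of the cosine at $0$. The
integral
\[
\int_0^\infty \{\cos(\lambda v)-Q(\lambda
v)\}\lambda^{-1-p}\,\rmd\lambda
\]
converges absolutely, and by scaling it equals $\kappa|v|^p$ for
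some constant $\kappa$. Each monomial in $Q(\lambda(u_a-u_b))$ has
degree at most $m$ in either $u_a$ or $u_b$, and so disappears
when summed against $c_ac_b$. Therefore
\[
E=\int_0^\infty |F(\lambda)|^2\lambda^{-1-p}\,\rmd\lambda, \qquad
F(\lambda)=\sum_a c_a\rme^{i\lambda u_a}.
\]
This proves the first statement.

For the second put $L=6/d$ and
\[
G(v)=\int_{-L}^L(1-|\lambda|/L)\rme^{i\lambda v}\,\rmd\lambda.
\]
Then $G(0)=L$ and $0\leq G(v)\leq 4/(Lv^2)$, so for each $a$
\[
\sum_{b\not=a}G(u_a-u_b)\leq\frac{8}{Ld^2}\sum_{k=1}^\infty
k^{-2}<\frac{L}{2}.
\]
Since $|F|$ is even we obtain
\[
2\int_0^L|F(\lambda)|^2\,\rmd\lambda\geq
\sum_{a,b}c_ac_bG(u_a-u_b)\geq\frac{L}{2}\sum_a c_a^2,
\]
and it remains to use $\lambda^{-1-p}\geq L^{-1-p}$ on $(0,L]$.

\medskip
We do not know that a screw line is differentiable, so the next
lemma uses continuity alone.

\begin{lemma}\label{offset}
Let $x_1,\ldots,x_n:\R\to\R$ be continuous. For all $h$ outside a
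countable set there exists $u\in\R$ such that, for each $j$,
either $x_j(u)\not=x_j(u+h)$ or $x_j$ takes a single value on a
neighbourhood of $\{u,u+h\}$.
\end{lemma}

\Proof Call $h$ exceptional if there exist $j$ and an open
interval $V$ with rational endpoints such that $x_j$ is not
constant on $V$ and $x_j(v+h)=x_j(v)$ for all $v\in V$. If $h$ and
$h'$ are exceptional for the same $j$ and $V$, then
\[
x_j(v+h'-h)=x_j(v+h')=x_j(v)
\]
whenever $v$ and $v+h'-h$ lie in $V$. A non-constant continuous
function on an interval cannot have arbitrarily small periods.
Hence the exceptional numbers for given $j$ and $V$ form a
discrete set, and there are only countably many in all.

Let $h$ be non-exceptional. The sets $Z_j=\{v:x_j(v+h)=x_j(v)\}$
are closed, so their boundaries are nowhere dense, and we may
choose $u$ which lies in none of these boundaries. If $u\in Z_j$
then $u\in V\subseteq Z_j$ for some interval $V$ as above. Thus
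$x_j$ is constant on $V$ and has the same value on $V+h$.

\begin{theorem}\label{monotone}
If $p>1$ is not an even integer then every coordinate of a screw
line in $l^p_n$ is a monotone function. In particular every
bounded screw line is constant.
\end{theorem}

\Proof Let $\gamma=(x_1,\ldots,x_n)$ be a screw line and suppose
that $x_1$ is not monotone. After changing the sign of $x_1$ if
necessary, there exist $t_1<t_2<t_3$ such that the interval
\[
Y=\{y:\max\{x_1(t_1),x_1(t_3)\}<y<x_1(t_2)\}
\]
is non-empty. For $y\in Y$ let $s(y)$ be the last point of
$[t_1,t_2]$, and $t(y)$ the first point of $[t_2,t_3]$, at which
$x_1$ equals $y$. Then $s$ is strictly increasing and $t$ is
strictly decreasing, so $h(y)=t(y)-s(y)$ is one-to-one. Let $Y_0$
consist of those $y\in Y$ at which $s$ and $t$ are continuous and
for which $h(y)$ lies outside the countable set of
Lemma~\ref{offset}. Its complement in $Y$ is countable.

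Choose $y_0\in Y_0$ so that the set
\[
I(y)=\{j:x_j(s(y))=x_j(t(y))\}
\]
has as few elements as possible at $y=y_0$, and put $I=I(y_0)$.
For $y\in Y_0$ near $y_0$ we have $I(y)\subseteq I$ by continuity,
and hence $I(y)=I$. We put $\xi_j(y)=x_j(s(y))$, noting that $1\in
I$ and $\xi_1(y)=y$.

Let $u$ be the point which Lemma~\ref{offset} provides for
$h=h(y_0)$, and put $\tau=u-s(y_0)$. Since $\gamma$ is a screw
line,
\[
\sum_{j=1}^n|x_j(s(y))-x_j(t(y'))|^p=
\sum_{j=1}^n|x_j(s(y)+\tau)-x_j(t(y')+\tau)|^p.
\]
We consider this for $y,y'\in Y_0\cap W$, where $W$ is a small
open interval containing $y_0$. By the choice of $u$, each term on
the right either vanishes identically or is non-zero at
$y=y'=y_0$. The terms on the left with $j\notin I$ are also
non-zero there. The identity therefore takes the form
\begin{equation}
\sum_{j\in I}|\xi_j(y)-\xi_j(y')|^p=
\sum_{l}\pm|\alpha_l(y)-\beta_l(y')|^p,\label{split}
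\end{equation}
with at most $2n$ terms altogether, where $\alpha_l$ and $\beta_l$
are continuous at $y_0$ and $\alpha_l(y_0)\not=\beta_l(y_0)$. We
shrink $W$ until
\[
z_l(y,y'):=\frac{\alpha_l(y)-\alpha_l(y_0)}
{\alpha_l(y_0)-\beta_l(y')}
\]
is defined and satisfies $|z_l|\leq 1/2$ for all $l$ and all
$y,y'\in W$. Then
\[
|\alpha_l(y)-\beta_l(y')|^p=
|\alpha_l(y_0)-\beta_l(y')|^p\,(1+z_l(y,y'))^p.
\]
By the binomial series this differs by at most $C2^{-M}$ from a
polynomial in $\alpha_l(y)$ of degree less than $M$, whose
coefficients depend on $y'$. The constant $C$ is independent of
$M$, $y$ and $y'$.

Now let $M>p/2$ be an integer and put $N=2nM+1$. Since $Y_0$ is
dense in $W$, we may choose $y_1,\ldots,y_N\in Y_0\cap W$ at
mutual distances at least $|W|/(2N)$. Counting linear equations,
there are real $c_1,\ldots,c_N$ with $\sum_a c_a^2=1$ such that
\[
\sum_a c_a\xi_j(y_a)^k=0,\qquad \sum_a c_a\alpha_l(y_a)^k=0
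\]
for all $j\in I$, all $l$ and all $0\leq k<M$. Put $y=y_a$ and
$y'=y_b$ in (\ref{split}), multiply by $\kappa c_ac_b$ and sum. On
the left every $j\in I$ makes a non-negative contribution by
Lemma~\ref{energy}, and the second part of that lemma applies to
$j=1$. On the right the polynomials contribute nothing, while
$\sum_{a,b}|c_ac_b|\leq N$. We conclude that
\[
\frac{1}{4}\left(\frac{|W|}{12N}\right)^p\leq 2n|\kappa|CN2^{-M}.
\]
This is false for large $M$, and the first statement follows.

If $\gamma$ is also bounded then it converges as $t\to+\infty$.
Hence $\norm\gamma(t+h)-\gamma(t)\norm$, which does not depend on
$t$, vanishes for every $h$.

\section{Polynomial Norms}

When $p$ is even the kernel $|u-v|^p$ has finite rank, and the
above method gives nothing. We use analytic continuation instead.
The argument applies to every norm on $\R^n$ for which
$\Phi(x)=\norm x\norm^p$ is a homogeneous polynomial of degree
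$p$, and so to every finite-dimensional subspace of $L^p$. Such
norms are smooth.

\begin{theorem}\label{poly}
A space with a polynomial norm has the periodicity property if and
only if it contains no Euclidean plane.
\end{theorem}

\Proof An irrational rotation of a Euclidean plane violates the
periodicity property. Conversely, if the property fails then
Lemma~\ref{omega} and Proposition~\ref{connected} provide a
connected homogeneous set $K\not=\{0\}$. The translates of $\Phi$
in this group are the functions
\[
x\mapsto\Phi(x\ominus y)=\Phi(x-y),
\]
and they span a finite-dimensional space. Hence $\Phi$ agrees on
$K$ with a linear combination of finitely many characters. If all
of these equal $1$ at $x$ then $\Phi(x)=\Phi(0)$, so $x=0$. They
therefore embed $K$ in a finite-dimensional torus, and $K$, being
connected, is itself a torus. By choosing a circle subgroup we
obtain a $2\pi$-periodic curve $\gamma$ such that
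\begin{equation}
\Phi(\gamma(s)-\gamma(t))=\rho(s-t),\label{rho}
\end{equation}
where $\rho$ is a non-constant real trigonometric polynomial.

For each fixed $t$ the equation $\Phi(x-\gamma(t))=\rho(s-t)$ is
polynomial in $x$, $\cos s$ and $\sin s$. These equations hold for
all $t$ if and only if $x=\gamma(s)$, as one sees by taking $t=s$.
Thus the graph of $\gamma$ over the unit circle is a real
algebraic set. A semialgebraic function of one variable is
piecewise analytic and algebraic. There is therefore an open
interval on which each coordinate of $\gamma(s)$ is real analytic
and is an algebraic function of $\rme^{is}$.

These functions continue analytically along any path on which
$\rme^{is}$ avoids a certain finite set. The excluded values of
$s$ lie in a strip $|\im s|<T_0$, and are finite in number modulo
$2\pi$. Hence $\gamma$ extends to a holomorphic map $U\to\C^n$,
where $U$ is the simply connected union of the two half planes
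$|\im s|>T_0$ and a thin vertical strip which crosses the real
axis inside our interval. By analytic continuation (\ref{rho})
holds for all $s,t\in U$, and
$\gamma(\overline{s})=\overline{\gamma(s)}$. We put $s=\theta+iT$
and $t=\theta-iT$, where $T>T_0$, and use the homogeneity of
$\Phi$ to obtain
\begin{equation}
2^p\,\norm\im\gamma(\theta+iT)\norm^p=|\rho(2iT)|\label{level}
\end{equation}
for all $\theta\in\R$.

The Puiseux expansions at $\rme^{is}=0$ give a rational number
$\alpha$ and a non-zero $c\in\C^n$ such that
\[
\gamma(\theta+iT)=\rme^{\alpha T}\{\rme^{-i\alpha\theta}c+o(1)\}
\]
as $T\to+\infty$, for every $\theta$. The right side of
(\ref{level}) tends to infinity, so $\alpha>0$. On dividing
(\ref{level}) by $\rme^{p\alpha T}$ and letting $T\to+\infty$ we
find that
\[
\norm\cos(\alpha\theta)\,\im c-\sin(\alpha\theta)\,\re c\,\norm
\]
does not depend on $\theta$. It is not zero, because $c\not=0$.
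Therefore $\re c$ and $\im c$ span a Euclidean plane.

\medskip
The following fact is known \cite{LV}, but its proof is short.

\begin{lemma}\label{plane}
If $p=2m$ is an even integer then $l^p_n$ contains a Euclidean
plane if and only if $n>m$.
\end{lemma}

\Proof There is such a plane if and only if
$\norm\re(\rme^{i\theta}c)\norm^p$ is independent of $\theta$ for
some non-zero $c\in\C^n$. Omit any zero coordinates and put
$\zeta_j=c_j/\overline{c_j}$. By the binomial theorem the
condition is that
\[
\sum_j|c_j|^p\zeta_j^k=0\qquad\mbox{for } 1\leq k\leq m.
\]
If $n>m$ it is satisfied by taking $c_j=\rme^{i\pi j/(m+1)}$ for
$j\leq m+1$ and $c_j=0$ otherwise. If $n\leq m$ then
$P(z)=\prod_j(1-z/\zeta_j)$ has degree at most $m$, and the
condition leads to the contradiction
\[
0=\sum_j|c_j|^pP(\zeta_j)=\sum_j|c_j|^p.
\]

\begin{theorem}\label{main}
Let $1\leq p\leq\infty$ and $n\geq 1$. If $p$ is an even integer
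and $n>p/2$ then $l^p_n$ does not have the periodicity property.
In every other case there exists $q=q(p,n)\geq 1$ such that
\[
\lim_{k\to\infty}f^{kq}(x)
\]
exists for every closed set $D\subseteq l^p_n$, every nonexpansive
map $f:D\to D$ and every $x\in D$ whose orbit is bounded.
\end{theorem}

\Proof For $p=1$ and $p=\infty$ this is the theorem on polyhedral
norms quoted in the introduction. If $1<p<\infty$ and $p$ is not
an even integer, we combine
Theorems~\ref{screw}~and~\ref{monotone}. If $p$ is an even
integer, we combine Theorems~\ref{screw}~and~\ref{poly} with
Lemma~\ref{plane}.

\medskip
In continuous time no periods remain.

\begin{theorem}\label{flow}
Suppose that $p$ is not an even integer, or that $n\leq p/2$. Let
$S_t$, $t\geq 0$, be a continuous one-parameter semigroup of
nonexpansive maps on a closed subset of $l^p_n$. Then every
bounded orbit converges to a point which is fixed by all $S_t$.
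\end{theorem}

\Proof Applying Theorem~\ref{main} to $f=S_{1/(qm)}$ shows that
$S_{k/m}x$ converges as $k\to\infty$, for each integer $m\geq 1$.
The limit is that of $S_kx$, and so does not depend on $m$. Since
\[
\norm S_{t+h}x-S_tx\norm\leq\norm S_hx-x\norm,
\]
the orbit is uniformly continuous. It therefore converges as
$t\to+\infty$, and its limit is fixed by continuity.

\section{Other Norms}

Theorem~\ref{main} and Lemma~\ref{plane} show that $l^p_n$ has the
periodicity property exactly when it contains no Euclidean plane.
Smoothness and strict convexity are not enough to ensure this. In
particular the theorem of Lemmens and van Gaans does not extend to
general domains, even if all Euclidean planes are forbidden.

\begin{example}\label{six}
We construct a strictly convex norm on $\R^6=\C^3$, infinitely
differentiable away from $0$, which has neither a Euclidean plane
nor the periodicity property. The curve
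$\gamma(t)=(\rme^{it},\rme^{2it},\rme^{3it})$ is a screw line for
the Euclidean norm $|\cdot|$. Its chord $\gamma(u+h)-\gamma(u-h)$
equals $2\sin h$ times
\[
\left(i\rme^{iu},\; i\lambda\rme^{2iu},\;
i(\lambda^2-1)\rme^{3iu}\right),\qquad\lambda=2\cos h.
\]
As $u$ and $\lambda\in[-2,2]$ vary, these vectors determine a
compact subset $\Sigma$ of five-dimensional real projective space.
It contains no projective line. For the corresponding plane would
be the graph of a real-linear function of the first complex
coordinate. There would then be a real function $\lambda(u)$ such
that $\lambda(u)\rme^{2iu}$ and $(\lambda(u)^2-1)\rme^{3iu}$ are
both linear combinations of $\rme^{iu}$ and $\rme^{-iu}$. The
first condition forces $\lambda=0$, and the second then fails.

The projective lines form a manifold of dimension $8$, while
vanishing on a given line imposes $10$ independent linear
conditions on a real form of degree $9$. Some such form therefore
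vanishes identically on no line. Since its degree is odd, its zero
set $H$ meets every line in a non-empty finite set. Because
$\Sigma$ is closed, no line is contained in $\Sigma\cup H$.

Let $\psi$ be a smooth function on projective space which vanishes
to infinite order on $\Sigma\cup H$ and is positive elsewhere. For
small $\varepsilon>0$ the formula
\[
\norm x\norm=|x|\,(1+\varepsilon\psi([x]))
\]
defines a smooth, strictly convex norm. It agrees with $|\cdot|$
on all chords of $\gamma$, so $\gamma$ is still a screw line, and
the periodicity property fails by Theorem~\ref{screw}. If some
plane were Euclidean then $\psi$ would be real analytic on the
corresponding line. But $\psi$ has a zero of infinite order on
every line, and vanishes identically on none.
\end{example}

\end{document}
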